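# Anticipative Girsanov formulas for exponential functionals of Brownian motion: the maximal class of transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hariya proved a Girsanov-type formula for a one-parameter group of transformations of Brownian paths, with the parameter chosen anticipatively by a monotone $C^1$ rule. This group lies in the group of all maps $B\mapsto B+g(A_\cdot/A_t)$, where $A_s=\int_0^se^{2B_r}dr$ and $g$ is continuous. We show that such a map preserves the Wiener measure class if $g\in H^1$, and produces a singular measure otherwise. We then prove an explicit anticipative formula for every finite-dimensional Hölder family in $H^1$. The family need not be a group, the transformation need not be injective, and the anticipating parameter is subject only to pointwise conditions. We also determine the exact quasi-invariance group of the Malliavin–Shavgulidze measure.

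## 1. Introduction and results

Fix $t>0$. Let $\Omega=\{\phi\in C[0,t]:\phi_0=0\}$ with the supremum norm, and let $\Omega_n$ be its closed ball of radius $n$. Let $\mathbb P$ be Wiener measure and $B$ the coordinate process. Put
$$A_s(\phi)=\int_0^se^{2\phi_r}dr,\qquad a_\phi(s)=\frac{A_s(\phi)}{A_t(\phi)},\qquad q_\phi=a_\phi'\circ a_\phi^{-1}\in C[0,1].$$
We write $A_s=A_s(B)$ and $Z_t=e^{-B_t}A_t$.

Let $\mathcal C=\{g\in C[0,1]:g(0)=0\}$, and let $\mathcal H=\mathcal C\cap H^1[0,1]$ with norm $\|g\|=\|g'\|_{L^2}$. For $g\in\mathcal C$ define
$$T_g\phi=\phi+g\circ a_\phi,\qquad f_g(u)=\frac{\int_0^ue^{2g}}{\int_0^1e^{2g}}.$$
A change of variables gives $A_s(T_g\phi)=A_t(\phi)\int_0^{a_\phi(s)}e^{2g}$. Hence
$$a_{T_g\phi}=f_g\circ a_\phi,\qquad q_{T_g\phi}\circ f_g=f_g'\,q_\phi. \tag{1}$$
The map $\phi\mapsto a_\phi$ is a bijection from $\Omega$ onto the increasing $C^1$ diffeomorphisms $[0,t]\to[0,1]$. So the $T_g$ form a group of bijections of $\Omega$, and
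$$T_g^{-1}\psi=\psi-g\circ f_g^{-1}\circ a_\psi. \tag{2}$$
Both $T_g\phi$ and $T_g^{-1}\phi$ are jointly continuous in $(g,\phi)$ for the supremum norms.

### 1.1 Previous results

**Hariya's theorem.** The choice $g(u)=-\log(1+(e^z-1)u)$ gives a one-parameter group $\mathbb T_z$, $z\in\mathbb R$, for which $f_g$ is a Möbius map. Let $\mathfrak h$ be a measurable functional, and suppose that each function $\mathfrak h_\phi(\xi)=\mathfrak h(\mathbb T_{\phi_t-\xi}\phi)$ is $C^1$ and strictly monotone. Theorem 1.1 of [H] states that, for measurable $F\ge0$,
$$\begin{aligned}&\mathbb E\Big[F(\mathbb T_{B_t-\mathfrak h(B)}B,B)\,e^{(\cosh B_t-\cosh\mathfrak h(B))/Z_t}\,|\mathfrak h_B'(B_t)|\Big]\\&\qquad=\mathbb E\Big[F(B,\mathbb T_{B_t-\mathfrak h_B^{-1}(B_t)}B);\,B_t\in\mathfrak h_B(\mathbb R)\Big].\end{aligned} \tag{3}$$
This unifies earlier formulas, including those of Donati-Martin, Matsumoto and Yor [DMY]. Its proof disintegrates $\mathbb P$ along the orbits of the group.

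**Deterministic $g$.** By (1), $T_g$ is left composition with $f_g$. Shavgulidze [S] proved quasi-invariance, with an explicit density, for $f_g\in C^3$; see also Bauerschmidt, Losev and Wildemann [BLW]. The weakest sufficient condition I know of is that $f_g$ have a bounded second derivative; see [Kz, D], and [T] for the $C^2$ case. Fan [F] has recently proved a Cameron–Martin theorem for SLE welding measures, a different family of measures on circle homeomorphisms.

**General shifts.** The Ramer–Kusuoka formula and its non-injective version by Üstünel and Zakai [UZ] treat Malliavin-differentiable shifts, with a Carleman–Fredholm determinant in the density. Buckdahn and Föllmer [BF] and Yano [Y] treat finite-dimensional substitutions in that framework.

I have not consulted the full texts of [Kz, D, Y]. No proof below depends on them.

### 1.2 New results

For $g\in\mathcal C\cap C^2[0,1]$ put
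$$I_g(\phi)=\int_0^1g'\,dq_\phi:=g'(1)q_\phi(1)-g'(0)q_\phi(0)-\int_0^1g''q_\phi\,du,$$
$$D_g(\phi)=c_g\exp\Big(-\frac12I_g(\phi)-\frac12\int_0^1(g')^2q_\phi\,du\Big),\qquad c_g=e^{-g(1)}\int_0^1e^{2g}. \tag{4}$$

**Theorem A (the maximal class).**

(a) The linear map $g\mapsto I_g$ extends to $\mathcal H$, continuously for convergence in probability. For $g\in\mathcal H$, with $D_g$ given by (4), and for all Borel $F\ge0$,
$$\mathbb E[F(T_gB)D_g(B)]=\mathbb E[F(B)]. \tag{5}$$
In particular, the law of $T_gB$ is equivalent to $\mathbb P$.

(b) If $g\in\mathcal C\setminus\mathcal H$, the law of $T_gB$ is singular with respect to $\mathbb P$.

We now let the transformation depend on the path. Let $U\subset\mathbb R^d$ be open, let $(T_\theta)_{\theta\in U}$ be bijections of $\Omega$, and let $\Theta:\Omega\to U$ be Borel. Put
$$S\phi=T_{\Theta(\phi)}\phi,\qquad \Phi_\phi(\theta,\eta)=\Theta(T_\eta^{-1}T_\theta\phi).$$

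- A path $\phi$ is *regular* if $\Phi_\phi$ is differentiable at the single point $(\Theta(\phi),\Theta(\phi))$. We then set $\Lambda(\phi)=\mathrm{Id}-\partial_\eta\Phi_\phi$, evaluated at that point, and $J(\phi)=\det\Lambda(\phi)$.
- A path $\phi$ is *tame* if $\Phi_\phi(\Theta(\phi),\eta)-\Theta(\phi)=O(|\eta-\Theta(\phi)|)$ as $\eta\to\Theta(\phi)$. Regular paths are tame.
- A Borel set is *admissible* if all its paths are tame and $\mathbb P$-almost all of them are regular.

**Theorem B (the anticipative formula).** Let $\theta\mapsto g_\theta$ be locally Hölder continuous from $U$ to $\mathcal H$, and let $T_\theta=T_{g_\theta}$. Then $D_{g_\theta}$ has a positive version $D_\theta$ that is continuous in $\theta$. For every Borel $\Theta:\Omega\to U$, every admissible set $E$ and every Borel $F:\Omega^2\to[0,\infty]$,
$$\mathbb E\big[F(SB,B)\,D_{\Theta(B)}(B)\,|J(B)|;\,B\in E\big]=\mathbb E\Big[\sum_{\phi\in E:\ S\phi=B}F(B,\phi)\Big]. \tag{6}$$
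Moreover, $S$ maps $\mathbb P|_{E\cap\{J\ne0\}}$ to a measure absolutely continuous with respect to $\mathbb P$, and maps $\mathbb P|_{E\cap\{J=0\}}$ to a singular one.

Hariya's theorem is the case $d=1$, $T_\theta=\mathbb T_\theta$, $E=\Omega$, with a monotone $C^1$ rule (Section 5.1). Theorem B allows any finite number of anticipating parameters and needs no group structure, monotonicity or Malliavin differentiability. By Theorem A(b), the space $\mathcal H$ cannot be enlarged within $\mathcal C$, even for constant families. For $C^1$ families in $C^1[0,1]$, every locally Lipschitz $\Theta$ is allowed, with $E=\Omega$ (Section 5.2).

Let $\mathbb P^0$ be the law of the Brownian bridge from $0$ to $0$ on $[0,t]$. The *Malliavin–Shavgulidze measure* $\mu$ is the law of the circle diffeomorphism
$$\varphi(x)=\alpha+a_b(tx)\pmod 1,\qquad 0\le x\le1,$$
where $\alpha$ is uniform on $\mathbb R/\mathbb Z$ and $b\sim\mathbb P^0$ is independent of $\alpha$.

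**Corollary C.** Let $\chi$ be an orientation-preserving $C^1$ diffeomorphism of the circle. The image of $\mu$ under $\varphi\mapsto\chi\circ\varphi$ is equivalent to $\mu$ if $\log\chi'\in H^1(\mathbb R/\mathbb Z)$, and is singular with respect to $\mu$ otherwise.

The same dichotomy holds for the unquotiented Schwarzian measure of [BLW], which has a positive density with respect to $\mu$.

To my knowledge, Theorem B and the exact criteria in Theorem A and Corollary C are new. For $g\in C^2$, formula (5) is Shavgulidze's. We rederive it to keep the paper self-contained.

## 2. A substitution theorem

In this section $|\cdot|$ is the maximum norm on $\mathbb R^d$, and $0\cdot\infty=0$.

**Proposition 1.** Let $(T_\theta)_{\theta\in U}$ be bijections of $\Omega$ such that $T_\theta\phi$ and $T_\theta^{-1}\phi$ are jointly continuous in $(\theta,\phi)$. Let $D:U\times\Omega\to(0,\infty)$ be Borel and continuous in $\theta$. Assume:

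(i) $\mathbb E[F(T_\theta B)D_\theta(B)]=\mathbb E[F(B)]$ for all $\theta$ and all Borel $F\ge0$;

(ii) $\mathbb E[\sup_{\theta\in Q}D_\theta;\Omega_n]<\infty$ for all compact $Q\subset U$ and all $n$.

Then (6) and the last assertion of Theorem B hold for every Borel $\Theta$ and every admissible $E$.

Without a group there are no orbits along which to disintegrate. We instead count preimages by the volumes of sublevel sets, as in Kac's counting formula. The use of Fatou's lemma to exclude degenerate roots parallels the proof of the Bulinskaya lemma in [AAL].

*Proof.* **Preliminaries.** The entries of $\Lambda$ are limits of sequences of Borel difference quotients, so $J$ extends to a Borel function on $\Omega$.

For Borel $h\ge0$, the strict superlevel sets of $\psi\mapsto\sum_{S\phi=\psi}h(\phi)$ are countable unions of projections of Borel sets. They are analytic, hence $\mathbb P$-measurable. Thus
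$$N(C)=\mathbb E\,\#\{\phi\in C:S\phi=B\}$$
is a Borel measure, and $\int h\,dN=\mathbb E\sum_{S\phi=B}h(\phi)$. Let $m$ be the $\sigma$-finite measure $D_{\Theta(\phi)}(\phi)\,\mathbb P(d\phi)$. To prove (6), it suffices to show
$$N=|J|\,m\quad\text{on }E. \tag{7}$$

Put $G_\psi(\theta)=\theta-\Theta(T_\theta^{-1}\psi)$. The map $\theta\mapsto T_\theta^{-1}\psi$ is a bijection from the zeros of $G_\psi$ onto $S^{-1}\{\psi\}$, with inverse $\Theta$. By (i) and Tonelli's theorem, for Borel $\Psi\ge0$ on $U\times\Omega$ and $\varepsilon>0$,
$$\begin{aligned}&\frac1{(2\varepsilon)^d}\,\mathbb E\int_U\Psi(\theta,T_\theta^{-1}B)\,1_{\{|G_B(\theta)|\le\varepsilon\}}\,d\theta\\&\qquad=\frac1{(2\varepsilon)^d}\,\mathbb E\int_U\Psi(\theta,B)D_\theta(B)\,1_{\{|\theta-\Theta(B)|\le\varepsilon\}}\,d\theta.\end{aligned} \tag{8}$$
Below, $\varepsilon\to0$ along the sequence $1/j$.

Let $\phi$ be regular. Since $\Phi_\phi$ is constant on the diagonal, $\partial_\theta\Phi_\phi=-\partial_\eta\Phi_\phi$ at $(\Theta(\phi),\Theta(\phi))$. Therefore, as $\theta,\eta\to\Theta(\phi)$,
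$$G_{T_\theta\phi}(\eta)-G_{T_\theta\phi}(\theta)=\Lambda(\phi)(\eta-\theta)+o\big(|\eta-\theta|+|\theta-\Theta(\phi)|\big). \tag{9}$$

**Step 1: $N\le|J|m$ on $E$.** Define the Borel function
$$w(\phi)=\inf_{k\ge1}\ \liminf_{\varepsilon\to0}\ (2\varepsilon)^{-d}\,\mathrm{Leb}\{\eta\in U:|\eta-\Theta(\phi)|<1/k,\ |G_{S\phi}(\eta)|\le\varepsilon\}.$$

If $\phi$ is tame, then $|G_{S\phi}(\eta)|\le C|\eta-\Theta(\phi)|$ near $\Theta(\phi)$ for some $C>0$. Hence $w(\phi)\ge C^{-d}>0$.

If $\phi$ is regular, (9) gives $G_{S\phi}(\Theta(\phi)+\varepsilon y)/\varepsilon\to\Lambda(\phi)y$ for every $y$. By Fatou's lemma,
$$w(\phi)\ge2^{-d}\,\mathrm{Leb}\{y:|\Lambda(\phi)y|<1\}=1/|J(\phi)|, \tag{10}$$
where the value is $\infty$ if $J(\phi)=0$.

Let $\Psi\ge0$ be bounded, continuous, and zero outside some $Q\times\Omega_n$ with $Q\subset U$ compact. By (ii) and dominated convergence, the right side of (8) tends to $\int\Psi(\Theta(\phi),\phi)\,m(d\phi)$.

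On the left side, fix $B=\psi$. Choose finitely many zeros of $G_\psi$ and restrict the integral to small disjoint cubes around them. Since $\theta\mapsto\Psi(\theta,T_\theta^{-1}\psi)$ is continuous and the finite set is arbitrary, the lower limit of the normalized integral is at least
$$\sum_{S\phi=\psi}w(\phi)\Psi(\Theta(\phi),\phi).$$
Fatou's lemma gives
$$\int\Psi(\Theta(\phi),\phi)\,w(\phi)\,N(d\phi)\le\int\Psi(\Theta(\phi),\phi)\,m(d\phi).$$

Both sides define Borel measures on $U\times\Omega$. By monotone convergence, the inequality holds for open subsets of $Q\times\Omega_n$. The right-hand measure is finite, hence outer regular, on the interior of $Q\times\Omega_n$. Countably many such interiors cover $U\times\Omega$, so the inequality holds for all Borel sets. Thus $wN\le m$.

Since $w>0$ on $E$, the measure $N$ vanishes on $\mathbb P$-null Borel subsets of $E$. We may therefore assume that every path in $E$ is regular. On $E\cap\{J\ne0\}$, (10) gives $N\le|J|m$. On $E\cap\{J=0\}$ we have $w=\infty$, and the $\sigma$-finiteness of $m$ forces $N=0$.

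**Step 2: $N\ge|J|m$ on $E$.** Let $E'\subset E\cap\{J\ne0\}$ be Borel. Fix $\delta\in(0,1)$ and put $\kappa=(1+\delta)/(1-\delta)$.

Let $L$ be an invertible rational matrix and $Q\subset U$ an open cube with rational vertices. Let $C(L,Q)$ be the set of $\phi\in E'$ such that $\Theta(\phi)\in Q$, $|J(\phi)|\le\kappa|\det L|$, and, for all $\theta,\eta\in Q$,
$$|G_{T_\theta\phi}(\eta)-G_{T_\theta\phi}(\theta)-L(\eta-\theta)|\le\delta\big(|L(\eta-\theta)|+|\theta-\Theta(\phi)|\big). \tag{11}$$
These countably many sets are coanalytic, hence $\mathbb P$-measurable. They cover $E'$: given $\phi$, choose $L$ close to $\Lambda(\phi)$, then choose $Q$ small and use (9).

By inner regularity and Lusin's theorem, $E'$ contains countably many disjoint compact sets $K$ that cover it up to a $\mathbb P$-null set, each contained in some $C(L,Q)$ and with $\Theta|_K$ continuous. Fix one such $K$. Take $\varepsilon$ so small that the closed $\varepsilon$-neighbourhood of $\Theta(K)$ lies in $Q$, and put
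$$\Sigma_\varepsilon(\psi)=\{\theta\in U:T_\theta^{-1}\psi\in K,\ |G_\psi(\theta)|\le\varepsilon\}\subset Q.$$

For $\theta,\eta\in\Sigma_\varepsilon(\psi)$, apply (11) to $\phi=T_\theta^{-1}\psi$. Since $|\theta-\Theta(\phi)|=|G_\psi(\theta)|\le\varepsilon$, we get
$$(1-\delta)|L(\eta-\theta)|\le(2+\delta)\varepsilon.$$
So $L\Sigma_\varepsilon(\psi)$ lies in a cube of side $2\kappa\varepsilon$, and
$$\mathrm{Leb}\,\Sigma_\varepsilon(\psi)\le(2\kappa\varepsilon)^d/|\det L|.$$
Moreover, $\Sigma_\varepsilon(\psi)$ is empty unless $\psi$ belongs to
$$K_\varepsilon=\{T_{\Theta(\phi)+y}\phi:\phi\in K,\ |y|\le\varepsilon\}.$$
By compactness and continuity, the $K_\varepsilon$ are compact and decrease to $S(K)$.

Now use (8) with $\Psi(\theta,\phi)=1_K(\phi)$, applying Fatou's lemma on its right side:
$$m(K)\le\frac{\kappa^d}{|\det L|}\lim_{\varepsilon\to0}\mathbb P(K_\varepsilon)=\frac{\kappa^d\,\mathbb P(S(K))}{|\det L|}\le\frac{\kappa^dN(K)}{|\det L|}.$$
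Hence $\int_K|J|\,dm\le\kappa^{d+1}N(K)$. Summing over $K$ and letting $\delta\to0$ gives $\int_{E'}|J|\,dm\le N(E')$. This proves (7), and so (6).

**The last assertion.** If $\mathbb P(C)=0$, take $F(\psi,\phi)=1_C(\psi)$ in (6). This gives $\mathbb P(SB\in C,\ B\in E,\ J\ne0)=0$. Next take $F(\psi,\phi)=1_{\{J(\phi)=0\}}$. This shows that $S(E\cap\{J=0\})$ is $\mathbb P$-null. ∎

## 3. Proofs of Theorem A(a) and Theorem B

### 3.1 Formula (5) for $g\in C^2$

Following the idea of [BF], we freeze the anticipating variable $A_t$. Extend $g$ to a compactly supported $C^2$ function on $[0,\infty)$, and let $\Gamma(x)=\int_0^xe^{2g}$. For $\theta>0$ define the adapted map
$$(V_\theta\phi)_s=\phi_s+g(A_s(\phi)/\theta).$$
Then $A_s(V_\theta\phi)=\theta\,\Gamma(A_s(\phi)/\theta)$. So $V_\theta$ is a bijection, with
$$(V_\theta^{-1}\psi)_s=\psi_s-g\big(\Gamma^{-1}(A_s(\psi)/\theta)\big).$$
Both maps are jointly continuous.

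We have $V_\theta B=B+\int_0^\cdot b_s\,ds$, where $b_s=\theta^{-1}g'(A_s/\theta)e^{2B_s}$. Let
$$M_\theta=\exp\Big(-\int_0^tb\,dB-\frac12\int_0^tb^2ds\Big).$$
The process $b$ is bounded until $|V_\theta B|$ first reaches $n$. Girsanov's theorem, with the drift stopped at that time, gives
$$\mathbb E[F(V_\theta B)M_\theta;\ \|V_\theta B\|_\infty<n]=\mathbb E[F(B);\ \|B\|_\infty<n].$$
Letting $n\to\infty$ proves condition (i) of Proposition 1 for $(V_\theta,M_\theta)$.

Itô's formula gives $db_s=2b_s\,dB_s+2b_s\,ds+\theta^{-2}g''(A_s/\theta)e^{4B_s}ds$. Therefore
$$\log M_\theta=g(A_t/\theta)-\frac{b_t-b_0}2+\frac1{2\theta^2}\int_0^t\big(g''-(g')^2\big)(A_s/\theta)\,e^{4B_s}ds. \tag{12}$$
This version is jointly continuous, and is bounded on $Q\times\Omega_n$ for compact $Q\subset(0,\infty)$. So (ii) holds.

Take $\Theta=A_t$. Then $S=T_g$, which is a bijection, and
$$\Phi_\phi(\theta,\eta)=\eta\,\Gamma^{-1}\big(\theta\,\Gamma(A_t(\phi)/\theta)/\eta\big).$$
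Every path is regular, and
$$J=\Gamma(1)/\Gamma'(1)=e^{-2g(1)}\int_0^1e^{2g}.$$
Setting $\theta=A_t$ and substituting $u=a_B(s)$ in (12) gives $JM_{A_t}=D_g$. Proposition 1 now yields (5).

### 3.2 Extension to $\mathcal H$

On $\Omega_n$ we have $q_\phi\le e^{4n}/t$. Also $|\log c_g|\le3\|g\|_\infty\le3\|g\|$. For $g\in\mathcal C\cap C^2$ and $\lambda\in\mathbb R$, Section 3.1 gives $\mathbb E D_{-2\lambda g}=1$. Consequently
$$\mathbb E[e^{\lambda I_g};\Omega_n]\le\exp\big(6|\lambda|\,\|g\|+2t^{-1}e^{4n}\lambda^2\|g\|^2\big). \tag{13}$$
Taking $\lambda=\pm1/\|g\|$ gives
$$\|I_g\|_{L^p(\Omega_n)}\le C_{n,p}\|g\|,\qquad 1\le p<\infty. \tag{14}$$
Since $\mathcal C\cap C^2$ is dense in $\mathcal H$, the map $g\mapsto I_g$ extends linearly to $\mathcal H$, and (14) persists. So does (13), by Fatou's lemma.

Combine (13), (14), Hölder's inequality and $|e^x-e^y|\le(e^x+e^y)|x-y|$. This gives
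$$\|D_g-D_h\|_{L^p(\Omega_n)}\le C_{n,p,R}\|g-h\|\qquad\text{for }\|g\|,\|h\|\le R. \tag{15}$$

Let $g_k\to g$ in $\mathcal H$, with $g_k\in C^2$. Let $F$ be bounded and continuous with bounded support. The functions $F\circ T_{g_k}$ vanish outside a common $\Omega_n$ and converge pointwise to $F\circ T_g$. By (15), formula (5) passes to the limit. Such functions $F$ determine the measures on both sides, so Theorem A(a) follows. ∎

### 3.3 Proof of Theorem B

Suppose $\theta\mapsto g_\theta$ is $\gamma$-Hölder on a closed cube $Q\subset U$, and choose $p>\max(1,d/\gamma)$. By (14) and Kolmogorov's continuity theorem on each $\Omega_n$, the field $I_{g_\theta}$ has a continuous version on $Q$. The interiors of countably many such cubes cover $U$, so the versions patch together. Formula (4) then gives a positive continuous version $D_\theta$.

By (15), the moment bound in Kolmogorov's theorem gives $\sup_QD_\theta\in L^p(\Omega_n)$. This proves condition (ii) of Proposition 1. Condition (i) is (5), and joint continuity was noted after (2). Proposition 1 proves Theorem B. ∎

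### 3.4 The bridge

Formula (5) also holds under $\mathbb P^0$ for $g\in\mathcal H$ with $g(1)=0$.

First let $g\in C^2$, and let $F$ be bounded and continuous with bounded support. Since $T_g$ preserves the endpoint, conditioning (5) on $B_t=x$ gives
$$\mathbb E^x[F(T_gB)D_g]=\mathbb E^x[F(B)]$$
for almost every $x$, where $\mathbb E^x$ refers to the bridge ending at $x$. Both integrands are bounded and continuous, so both sides are continuous in $x$. The identity therefore holds at $x=0$.

Section 3.2 now applies unchanged under $\mathbb P^0$, on the subspace $\{g\in\mathcal H:g(1)=0\}$.

## 4. Singularity

By (1), $T_g$ acts linearly on $\rho_\phi=\sqrt{q_\phi}$. This lets us separate measures by a linear subspace, as in the classical Cameron–Martin theorem. The process $\rho_B$ is not Gaussian and satisfies the constraint $\int_0^1\rho_B^{-2}du=t$, so we work on proper subintervals.

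For a compact interval $\Delta$, let $\beta$ be a Brownian motion on $\Delta$ that vanishes at the left endpoint. Define the $\sigma$-finite measure
$$\mathbb W_\Delta=\int_{\mathbb R}\mathrm{Law}(x+\beta)\,dx\quad\text{on }C(\Delta).$$

**Lemma 2.** Let $0<c<1$, and let $\Delta=[0,c]$ or $\Delta=[c,1]$. Under both $\mathbb P$ and $\mathbb P^0$, the law of $\rho_B|_\Delta$ is absolutely continuous with respect to $\mathbb W_\Delta$.

*Proof.* The reversal $\phi\mapsto\phi_{t-\cdot}-\phi_t$ preserves $\mathbb P$ and $\mathbb P^0$, and replaces $q_\phi(u)$ by $q_\phi(1-u)$. Brownian motion with Lebesgue initial measure is reversible. So it suffices to treat $\Delta=[0,c]$. Let $\mathcal N$ be a $\mathbb W_\Delta$-null Borel set.

Under $\mathbb P$, extend $B$ to $[0,\infty)$. Lamperti's relation [RY, Chapter XI] states that $e^{B_s}=R(A_s)$, where $R$ is a two-dimensional Bessel process started at $1$. For $y>0$ put
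$$R^{(y)}=\big(y^{-1/2}R(uy)\big)_{0\le u\le c}.$$
Then $\rho_B|_\Delta=R^{(A_t)}$.

For fixed $y$, $R^{(y)}$ is a two-dimensional Bessel process started at $y^{-1/2}$. It never reaches $0$. By Girsanov's theorem and localization, its law is absolutely continuous with respect to that of $y^{-1/2}+\beta$. Thus $\mathbb P(R^{(y)}\in\mathcal N)=0$ for almost every $y$.

Fix a rational $r>0$ and let $\tau=\inf\{s:A_s=r\}$. The random set
$$Y_r=\{y\in(r,r/c):R^{(y)}\in\mathcal N\}$$
is determined by the path up to $\tau$. By Fubini's theorem it is Lebesgue-null, $\mathbb P$-almost surely. The same holds $\mathbb P^0$-almost surely on $\{\tau<t\}$, because $\mathbb P^0\ll\mathbb P$ on the past up to any time $s<t$.

Under either measure, condition on the past up to $\tau$, on the event $\{\tau<t\}$. The remaining path is a Brownian motion or a Brownian bridge. Write it as $\xi h+X$, where $h\ge0$ is a Cameron–Martin function of unit norm and $\xi$ is a standard Gaussian variable independent of $X$. Then
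$$A_t=r+\int_\tau^te^{2\xi h_s+2X_s}ds$$
is a smooth function of $\xi$ with positive derivative. So $A_t$ has a conditional density, and the event $\{\tau<t,\ A_t\in Y_r\}$ is null.

Finally, if $\rho_B|_\Delta\in\mathcal N$, this event occurs for every rational $r\in(cA_t,A_t)$. A countable union completes the proof. ∎

**Proof of Theorem A(b).** Let $g\in\mathcal C\setminus\mathcal H$. The function $k=(f_g')^{-1/2}$ is a positive multiple of $e^{-g}$. Hence $k\notin H^1(\Delta)$ for at least one of $\Delta=[0,\frac12]$ and $\Delta=[\frac12,1]$. Fix such a $\Delta$.

For a step function $\ell$ and $x\in C(\Delta)$, the integral $\int\ell\,dx$ is a finite linear combination of increments of $x$. The functional $\ell\mapsto\int\ell\,dk$ is unbounded for the $L^2$ norm, since otherwise the Riesz theorem would give $k\in H^1(\Delta)$. Choose step functions $\ell_n$ with $\|\ell_n\|_{L^2}\le2^{-n}$ and $\int\ell_n\,dk\ge1$. Put
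$$\mathcal V=\Big\{x\in C(\Delta):\int\ell_n\,dx\to0\Big\}.$$
This is a Borel linear subspace that does not contain $k$. Its complement is $\mathbb W_\Delta$-null, because $\sum_n\mathbb E(\int\ell_n\,d\beta)^2<\infty$.

Let $\Delta'=f_g(\Delta)$, which is again an interval of the form in Lemma 2. Put
$$\mathcal V'=\{x\in C(\Delta'):k\cdot(x\circ f_g)\in\mathcal V\}.$$
This Borel linear subspace does not contain the constant $1$. It therefore meets each line $\{x+\beta:x\in\mathbb R\}$ in at most one point, so $\mathbb W_{\Delta'}(\mathcal V')=0$. By Lemma 2,
$$\mathbb P(\rho_B|_{\Delta'}\in\mathcal V')=0.$$
On the other hand, (1) gives $k\cdot(\rho_{T_gB}\circ f_g)=\rho_B$. By Lemma 2 again,
$$\mathbb P(\rho_{T_gB}|_{\Delta'}\in\mathcal V')=\mathbb P(\rho_B|_\Delta\in\mathcal V)=1.$$
The two laws are thus singular. The same proof works under $\mathbb P^0$. ∎

**Proof of Corollary C.** Put
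$$g^\alpha(u)=\frac12\log\frac{\chi'(\alpha+u)}{\chi'(\alpha)}.$$
Then $g^\alpha(0)=g^\alpha(1)=0$, and $f_{g^\alpha}(u)=\chi(\alpha+u)-\chi(\alpha)$ for a lift of $\chi$. By (1), composition with $\chi$ acts in the coordinates $(\alpha,b)$ as
$$(\alpha,b)\mapsto(\chi(\alpha),T_{g^\alpha}b).$$
The law of $\chi(\alpha)$ is equivalent to the uniform law.

If $\log\chi'\in H^1$, every $g^\alpha$ lies in $\mathcal H$. By Section 3.4, every conditional law of the second coordinate is then equivalent to $\mathbb P^0$. If $\log\chi'\notin H^1$, no $g^\alpha$ lies in $\mathcal H$, and every conditional law is singular with respect to $\mathbb P^0$. Disintegration over the first coordinate gives both conclusions. ∎

## 5. Special cases of Theorem B

### 5.1 Hariya's formula without monotonicity

For $g(u)=-\log(1+(e^z-1)u)$ we have $c_g=1$ and $g''=(g')^2$. Also $q_B(0)=1/A_t$ and $q_B(1)=e^{2B_t}/A_t$. So (4) becomes
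$$D_z=\exp\frac{(1-e^{-z})e^{2B_t}-(e^z-1)}{2A_t}=\exp\frac{\cosh B_t-\cosh(B_t-z)}{Z_t}.$$

Let $\mathfrak h$ be Borel, and assume only that each $\mathfrak h_\phi$ is differentiable. Take $\Theta(\phi)=\phi_t-\mathfrak h(\phi)$. Since $\mathbb T_\eta^{-1}\mathbb T_\theta=\mathbb T_{\theta-\eta}$,
$$\Phi_\phi(\theta,\eta)=\xi-\mathfrak h_\phi(\xi),\qquad \xi=\phi_t-\theta+\eta.$$
Every path is regular, and $J(\phi)=\mathfrak h_\phi'(\phi_t)$. The preimages of $B$ under $S$ are the paths $\mathbb T_{B_t-\xi}B$ with $\mathfrak h_B(\xi)=B_t$. Thus the left side of (3) equals
$$\mathbb E\sum_{\xi:\ \mathfrak h_B(\xi)=B_t}F(B,\mathbb T_{B_t-\xi}B).$$
If $\mathfrak h_B$ is strictly monotone, the sum has at most one term and we recover (3).

Tameness cannot be omitted from Theorem B. Let $\mathfrak h(\phi)=\phi_t+C(\phi_t)$, where $C$ is the Cantor function. Almost every path is regular. But $S$ maps the null set of paths ending in the Cantor set onto a set of positive measure, so (6) fails for $E=\Omega$.

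### 5.2 All locally Lipschitz parameters

**Corollary 3.** Suppose that $\theta\mapsto g_\theta$ is $C^1$ from $U$ into $\mathcal C\cap C^1[0,1]$, with the $C^1$ norm. Let $\Theta:\Omega\to U$ be locally Lipschitz. Then (6) holds with $E=\Omega$ and, almost surely,
$$J(\phi)=\det\big(\delta_{ij}+\Theta_i'(\phi)[v_j\circ a_\phi]\big)_{i,j\le d},$$
where $\Theta'$ is the Gâteaux derivative and
$$v_j=\Big(\partial_{\theta_j}g_\theta-\frac{g_\theta'\,\partial_{\theta_j}f_{g_\theta}}{f_{g_\theta}'}\Big)\Big|_{\theta=\Theta(\phi)}.$$
The law of $SB$ is absolutely continuous with respect to $\mathbb P$ if and only if $J\ne0$ almost surely.

*Proof.* By (1) and (2),
$$T_\eta^{-1}T_\theta\phi=\phi+\big(g_\theta-g_\eta\circ f_{g_\eta}^{-1}\circ f_{g_\theta}\big)\circ a_\phi.$$
This is a $C^1$ function of $(\theta,\eta)$ with values in $\Omega$, so every path is tame. Its $\eta_j$-derivative at $\theta=\eta=\Theta(\phi)$ is $-v_j\circ a_\phi$.

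A locally Lipschitz map from a separable Banach space to $\mathbb R^d$ is Gâteaux differentiable almost everywhere for every nondegenerate Gaussian measure [P]. For locally Lipschitz maps, Gâteaux differentiability implies Hadamard differentiability, so the chain rule applies. Hence almost every path is regular, with the stated $J$. Apply Theorem B. ∎

For example, let $B^*=\max_{[0,t]}B$, attained at the almost surely unique time $\sigma$. Take $T_z=\mathbb T_z$ and $\Theta=\lambda B^*$ with $\lambda<1$. Then $v(u)=-u$ and $J=1-\lambda A_\sigma/A_t$.

The function $z\mapsto\max\mathbb T_{-z}\psi$ is nondecreasing and $1$-Lipschitz. So $G_\psi(z)=z-\lambda\max\mathbb T_{-z}\psi$ has exactly one zero, and $S$ is bijective. We obtain
$$\mathbb E\Big[F(\mathbb T_{\lambda B^*}B)\,e^{(\cosh B_t-\cosh(B_t-\lambda B^*))/Z_t}\Big(1-\lambda\frac{A_\sigma}{A_t}\Big)\Big]=\mathbb E[F(B)].$$

### 5.3 Families of minimal regularity

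Let $g_\theta=\sum_{i=1}^d\theta_ih_i$ with arbitrary $h_i\in\mathcal H$. Let $X(\phi)=(\phi_t,\log A_t(\phi))$ and $\Theta=k(X)$, where $k:\mathbb R^2\to\mathbb R^d$ is differentiable. Put
$$\zeta(\theta)=\Big(g_\theta(1),\ \log\int_0^1e^{2g_\theta}\Big).$$
Then $X(T_\theta\phi)=X(\phi)+\zeta(\theta)$, so
$$\Phi_\phi(\theta,\eta)=k\big(X(\phi)+\zeta(\theta)-\zeta(\eta)\big).$$
Every path is regular, and (6) holds with $E=\Omega$ and
$$J=\det\big(\mathrm{Id}+k'(X)\,\zeta'(\Theta)\big).$$
Here the formal Malliavin derivative of the shift involves the second derivatives $h_i''$, which need not exist as functions.
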